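\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\gap}{Gap}
\newcommand{\X}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Certifying Convergence and Quantile Estimates\\ in Markov Chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A Markov chain can appear to have converged while it is still far from its
  target. We prove that this cannot happen to a diffusive sampler whose target
  is log-concave or, more generally, a convex measure with polynomial tails.
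  The total variation error is bounded in terms of the drift and serial
  dependence of the chain actually being run, with an explicit constant that
  does not involve the dimension. Diffusive samplers include suitably scaled
  random walk and componentwise Metropolis algorithms and the Albert--Chib
  algorithm. As a consequence, coupled simulations yield finite-sample
  confidence bands for all quantiles and, for log-concave targets, lower
  confidence bounds for the spectral gap. No convergence rate, warm start or
  central limit theorem is assumed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose a Markov chain $X=\{X_0,X_1,\ldots\}$ with kernel $P$ is used to explore
a distribution $\pi$ on $\X\subseteq\R^d$. Given a measurable $g:\X\to\R$, write
$F$ for the distribution function of $g$ under $\pi$. We want confidence
statements, valid for a simulation of finite length, about the quantiles
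\[
\xi_q=\inf\{y:F(y)\ge q\},\qquad 0<q<1 .
\]

\citet{doss} set out to make the error of Markov chain Monte Carlo (MCMC)
estimates of $\xi_q$ rigorously assessable, and gave two kinds of answer. Their
central limit theorems (CLTs) require polynomial ergodicity of order greater
than one and do not say whether a given run is long enough. Their finite-sample
bounds require a stationary start and a numerical bound on the convergence rate,
which, as they point out, has been obtained in few applications. Other
inequalities have sharper constants \citep{leon,fan} or a leading term computed
from the data \citep{jerison}, but these also take a convergence bound as input.

In practice convergence is judged from the output \citep{gelman,cowles}. The
weakness of this is what \citet{geyer} calls \emph{pseudo-convergence}: the chain
may equilibrate in one part of the space and show no trace of the rest. For
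general chains the obstacle is real. Deciding convergence is computationally
hard \citep{bhatnagar}, and the fully empirical intervals of \citet{hsu} for
finite chains need a run that visits every state; see \citet{karagulyan} for
continuous state spaces.

We show that convexity of the target rules out pseudo-convergence in every
dimension. Let $\mu$ be the law of the chain after burn-in, restart the clock so
that $X_0\sim\mu$, and define
\begin{equation}
\label{eq:alpha}
\alpha_s(\mu)=\sup_{A,B}\left|\Pr(X_0\in A,\,X_s\in B)-\mu(A)\mu(B)\right| .
\end{equation}
This is small exactly when the chain looks converged at lag $s$: no event has
changed its probability, and no two events are correlated. It concerns only the
law of the simulated output. For log-concave $\pi$, our main result is that
\begin{equation}
\label{eq:intro}
\|\mu-\pi\|\le 130\,\kappa\,\alpha_s(\mu)
\qquad\text{for all $\mu\ll\pi$ and all $s\ge1$},
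\end{equation}
where $\|\cdot\|$ is the total variation norm. The index $\kappa$ describes a
single step of the sampler. For the probit sampler of \citet{albert} it is $2$,
whatever the data. For random walk Metropolis it depends only on a lower bound
for the acceptance probability. Neither the dimension, nor the spread of $\pi$,
nor the quality of the start appears in \eqref{eq:intro}. A version with a power
on the left holds for heavy-tailed targets such as the multivariate $t$ with any
number of degrees of freedom.

The right side of \eqref{eq:intro} is controlled by the probability that two
coupled chains fail to meet by a fixed time. Coupling diagnostics go back to
\citet{johnson}. The closest to ours is that of \citet{biswas}, which builds on
\citet{jacob} and bounds $\|\mu-\pi\|$ by an infinite series of such
probabilities. Its estimate has no finite-sample guarantee, because the series
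may be dominated by meeting times too rare to be observed. Inequality
\eqref{eq:intro} shows that the first term suffices, and a single probability can
be bounded by a binomial experiment. To our knowledge this gives the first
finite-sample guarantee for a convergence diagnostic that is free of the
dimension and needs no bound on the mixing rate or the spread of the target.

Much is known a priori about log-concave sampling
\citep[e.g.][]{lovasz,andrieu,ascolani}. Those results are worst-case bounds in
terms of the dimension, the start and global features of $\pi$, such as its
diameter, covariance or strong convexity. Constants of the last kind are also
needed to turn a Stein discrepancy \citep{gorham} into an error bound. In
contrast, \eqref{eq:intro} adapts to the problem at hand. Its proof is closest in
spirit to the theorem of \citet{milman} that weak concentration implies a
spectral gap under convexity, to the proof of that theorem by \citet{klartag},
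and to the eigenvalue ratio bounds of \citet{funano}. These assume something
about $\pi$ as a whole. We have information only about $\mu$, which may live on
a set of arbitrarily small $\pi$-measure.

Section~\ref{sec:background} describes the targets and samplers we consider.
Section~\ref{sec:main} states the main inequality and a companion bound on the
spectral gap, and Section~\ref{sec:quantile} turns them into confidence
statements for quantiles. Section~\ref{sec:examples} computes $\kappa$ for three
families of samplers, and Section~\ref{sec:discussion} discusses limitations.
Proofs are in the appendices.

\section{Markov chain background}
\label{sec:background}

Throughout, $\X\subseteq\R^d$ is open and convex, and $\pi$ has a density $p$
that is positive on $\X$ and zero elsewhere. We use the convention
$\|\mu-\pi\|=\sup_A|\mu(A)-\pi(A)|$. For $0<r<\infty$, write $\pi\in\cC_r$ if
$p^{-1/(d+r)}$ is convex on $\X$, and write $\pi\in\cC_\infty$ if $-\log p$ is
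convex. These are convex measures in the sense of \citet{borell}. The $d$-variate
$t$ distribution with $r$ degrees of freedom lies in $\cC_r$. Set
\[
k=1+1/r,
\]
so that $k=1$ in the log-concave case.

Let $P$ be reversible with respect to $\pi$. With $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|_2$ referring to $L^2(\pi)$, its Dirichlet form and spectral gap are
\[
\cE(f)=\langle f,(I-P)f\rangle=\frac12\iint (f(y)-f(x))^2\,\pi(dx)P(x,dy),
\qquad
\gap(P)=\inf_f\frac{\cE(f)}{\var_\pi f}.
\]
We say that $P$ is \emph{diffusive with index $\kappa\ge2$} if it is reversible,
its spectrum is nonnegative, and for some $\sigma>0$ the following hold.
\begin{enumerate}
\item[(D1)] For every bounded Lipschitz $f$, we have
  $\cE(f)\le\sigma^2\|\nabla f\|_2^2$.
\item[(D2)] For every measurable $f:\X\to[0,1]$ there is a Lipschitz
  $h:\X\to[0,1]$ such that
  \[
  \|f-h\|_2^2+\sigma^2\|\nabla h\|_2^2\le\kappa\,\cE(f).
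  \]
\end{enumerate}
Informally, (D1) says that one step moves at most about $\sigma$ in each
direction, and (D2) says that it blurs the state on a comparable scale. A
diffusive chain with a given index may mix arbitrarily slowly. The conditions may
be checked after any linear change of coordinates, since this preserves $\cC_r$.
The index does not deteriorate under iteration.

\begin{lemma}
\label{lem:power}
If $P$ is diffusive with index $\kappa$, then so is $P^s$ for every $s\ge1$.
\end{lemma}

Condition (D2) follows from the one-step overlap estimate that is standard in
conductance arguments \citep[e.g.][]{lovasz,andrieu}.

\begin{lemma}
\label{lem:overlap}
Let $\epsilon,\ell,\sigma>0$. If $\|P(x,\cdot)-P(x',\cdot)\|\le1-\epsilon$
whenever $|x-x'|\le\ell$, then {\rm(D2)} holds with
$\kappa=2\epsilon^{-1}(1+5\sigma^2/\ell^2)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

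\section{Convergence assessment for Markov chains}
\label{sec:main}

\subsection{Total variation error}

Our main result is proved in Appendix~\ref{app:main}.

\begin{theorem}
\label{thm:main}
Let $\pi\in\cC_r$ with $0<r\le\infty$, and let $P$ be diffusive with index
$\kappa$. Then for every probability measure $\mu\ll\pi$ and every $s\ge1$,
\[
\|\mu-\pi\|^{k}\le130\,\kappa\,\alpha_s(\mu).
\]
\end{theorem}

For log-concave targets nothing is lost beyond the constant. The quantity
$\alpha_s(\pi)$ is the strong mixing coefficient of the stationary chain, and
\eqref{eq:alpha} gives $|\alpha_s(\mu)-\alpha_s(\pi)|\le3\|\mu-\pi\|$. Hence, when
$r=\infty$,
\[
\tfrac13\,\alpha_s(\mu)\le\|\mu-\pi\|+\alpha_s(\pi)\le521\,\kappa\,\alpha_s(\mu).
\]
The middle expression contains the two ingredients of a finite-sample error
bound, namely the initialization bias and the mixing rate. Both are defined
through $\pi$, yet their sum is determined up to a constant factor by the law of
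the output.

Some condition on the sampler is needed. If $P$ draws from $\pi$ conditioned on
the half-space containing the current state, and $\mu$ is one of these
conditional laws, then $\alpha_s(\mu)=0$. The condition on the target cannot be
relaxed to unimodality either, as a version of the witch's hat
\citep{matthews} shows.

\begin{example}
\label{ex:hat}
Fix $0<\theta<1$ and let
$\pi_R=\theta\,\mathrm N(0,1)+(1-\theta)\,\mathrm N(0,R^2)$, $R\ge1$. The density
$p_R$ is unimodal and $-(\log p_R)''\le1$. By Proposition~\ref{prop:rwm} below,
random walk Metropolis with $\mathrm N(0,1)$ increments is diffusive with index
$272$ for every $R$. Take $\mu=\mathrm N(0,1)$. As $R\to\infty$ the acceptance
ratios converge to those for the target $\mu$. So $\alpha_s(\mu)$ converges to the
strong mixing coefficient of the stationary chain with that target, which is
arbitrarily small for large $s$. Meanwhile $\|\mu-\pi_R\|\to1-\theta$.
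\end{example}

\subsection{Spectral gap}

For a log-concave target, apparent convergence at one lag controls the behavior
of the chain at all later times. See Appendix~\ref{app:gap} for the proof.

\begin{theorem}
\label{thm:gap}
Let $\pi$ be log-concave and let $P$ be diffusive with index $\kappa$. If
$\alpha_s(\mu)\le1/(2000\kappa)$ for some probability measure $\mu\ll\pi$, then
\[
\gap(P)\ge\frac{1}{257\,\kappa\,s}.
\]
\end{theorem}

\section{Quantile estimation for coupled Markov chains}
\label{sec:quantile}

Choose any initial distribution $\mu_0$ having a density on $\X$, and put
$\mu_s=\mu_0P^s$. Choose also a coupling of $P$ with itself, that is, a kernel on
$\X\times\X$ whose marginals at $(x,x')$ are $P(x,\cdot)$ and $P(x',\cdot)$.
\citet{jacob} give practical couplings for Metropolis and Gibbs samplers. A
\emph{trial of length $s$} is the following lagged experiment of \citet{biswas},
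cut off at a fixed time.
\begin{enumerate}
\item Draw $X_0$ and $X_0'$ independently from $\mu_0$, and run the first chain
  alone to $X_s$.
\item Starting from $(X_s,X_0')$, take $s$ coupled steps to reach
  $(X_{2s},X_s')$.
\item Declare success if $X_{2s}=X_s'$.
\end{enumerate}
Let $\phi_s$ be the probability of failure. Given $(X_s,X_0')$, the law of $X_s'$
is $P^s(X_0',\cdot)$, so $X_s$ and $X_s'$ are independent with common law $\mu_s$.
Comparing $(X_s,X_{2s})$ with $(X_s,X_s')$ gives
\begin{equation}
\label{eq:trial}
\alpha_s(\mu_s)\le\phi_s .
\end{equation}

Fix $n\ge1$ and $0<\delta<1$. At stage $j=1,2,\ldots$ perform $n$ new independent
trials of length $2^j$. Let $J$ be the first stage at which all of them succeed,
and set
\[
S=2^J,\qquad \eta=\frac1n\log\frac{2J(J+1)}{\delta}.
\]
Then run $n$ new independent chains from $\mu_0$ for $S$ steps, and let
$\hat\xi_{n,q}$ be the sample $q$-quantile of the $n$ terminal values of $g$. We
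interpret a sample quantile as $-\infty$ for $q\le0$ and $+\infty$ for $q>1$. The
results of this section are proved in Appendix~\ref{app:quantile}.

\begin{theorem}
\label{thm:band}
Let $\pi\in\cC_r$, let $P$ be diffusive with index $\kappa$, and suppose
$\phi_s\to0$. Then $J<\infty$ almost surely, and the event
$\Omega_0=\{\alpha_S(\mu_S)\le\eta\}$ has probability at least $1-\delta/2$. On
this event $\|\mu_S-\pi\|\le(130\kappa\eta)^{1/k}$. Moreover, with
\begin{equation}
\label{eq:width}
\epsilon_n=\sqrt{\frac{\log(4/\delta)}{2n}}+(130\kappa\eta)^{1/k},
\end{equation}
we have
\[
\Pr\left(\hat\xi_{n,q-\epsilon_n}\le\xi_q\le\hat\xi_{n,q+\epsilon_n}
\text{ for all }0<q<1\right)\ge1-\delta .
\]
\end{theorem}

The assumption $\phi_s\to0$ only ensures that the procedure stops. Without it,
the probability of stopping and reporting an incorrect band is still at most
$\delta$. The run length adapts to the coupling, since
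$\Pr(S>2^j)\le n\phi_{2^j}$. If $\phi_s$ decays at least polynomially, then
$\eta=O_P(n^{-1}\log\log n)$. For $r>1$ the second term of \eqref{eq:width} is
then negligible, and the band is asymptotically the one that Massart's inequality
gives, at level $\delta/2$, for $n$ exact draws from $\pi$.

For a log-concave target the same trials certify a single long run, which is the
setting of \citet{doss}. Start a new chain from $\mu_0$, and let $\tilde\xi_{N,q}$
be the sample $q$-quantile of $g(X_S),\ldots,g(X_{S+N-1})$.

\begin{corollary}
\label{cor:single}
In the setting of Theorem~\ref{thm:band}, let $\pi$ be log-concave. On
$\Omega_0\cap\{\eta\le1/(2000\kappa)\}$ we have $\gap(P)\ge1/(257\kappa S)$ and,
conditionally on the trials, for all $N\ge1$, $0<q<1$ and $\epsilon>0$,
\[
\Pr\left(\xi_q\notin[\tilde\xi_{N,q-\epsilon},\,\tilde\xi_{N,q+\epsilon}]\right)
\le2\exp\left\{-\frac{N\epsilon^2}{257\kappa S}\right\}+130\kappa\eta .
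\]
\end{corollary}

\section{Examples}
\label{sec:examples}

We now verify that three common samplers are diffusive. The proofs are in
Appendix~\ref{app:examples}.

\subsection{Random walk Metropolis and polynomial targets}

\begin{proposition}
\label{prop:rwm}
Suppose the sets $\{p>t\}$ are convex, as they are when $\pi\in\cC_r$. Let $P$ be
random walk Metropolis with $\mathrm N(0,vI)$ increments. If the acceptance
probability from every state is at least $a>0$, then $P$ is diffusive with
$\sigma^2=v/2$ and index $12/a^3$. If $\X=\R^d$ and $-\nabla^2\log p\preceq LI$,
one may take $a=\frac12(1+Lv)^{-d/2}$.
\end{proposition}

The acceptance and overlap estimates used here follow \citet{andrieu}. Under the
familiar scaling $v\le1/(Ld)$ the index is at most $431$ in every dimension. Only
an upper bound on the curvature is needed, and this can often be read off the
model. For the $t$ distribution with $r$ degrees of freedom, $L=(d+r)/r$. In this
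example, with $d=1$, the CLT of \citet{doss} applies for $r>2$.
Theorem~\ref{thm:band} applies for all $d$ and all $r>0$.

\subsection{Probit regression and data augmentation}

Consider a joint probability density of the form
\begin{equation}
\label{eq:da}
\text{const}\times\exp\left\{-U(x)-W(z)-\tfrac12|z-Mx|^2\right\},
\end{equation}
where $U$ and $W$ are convex with values in $(-\infty,\infty]$ and $M$ has full
column rank. The marginal law $\pi$ of $x$ is log-concave by Pr\'ekopa's theorem.
Let $P$ be the chain that draws $z$ given $x$ and then $x$ given $z$.

\begin{proposition}
\label{prop:da}
The chain $P$ is diffusive with index $2$.
\end{proposition}

When $M$ is a design matrix and $e^{-W}$ is the indicator of the orthant
determined by the binary responses, $P$ is the probit sampler of \citet{albert}.
Any log-concave prior with a proper posterior is allowed. This includes the flat
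prior of \citet{doss}, who used a parameter-expanded variant of the sampler.
When $W=0$ and $M$ is a multiple of the identity, $P$ is the proximal sampler
\citep{lee} for an arbitrary log-concave target.

For these chains, started at a point, serial dependence need not be examined at
all. If the law of the chain has stopped changing, it has converged.

\begin{corollary}
\label{cor:lag}
For the chain in Proposition~\ref{prop:da}, every $x\in\X$ and every $t\ge1$,
\[
\|P^t(x,\cdot)-\pi\|\le600\,\|P^t(x,\cdot)-P^{2t}(x,\cdot)\|^{1/3}.
\]
\end{corollary}

\subsection{Componentwise Metropolis}

Let $P_0$ choose a coordinate uniformly at random and update it by a Metropolis
step with an $\mathrm N(0,v)$ increment.

\begin{proposition}
\label{prop:mwg}
If $\X=\R^d$, $0\preceq-\nabla^2\log p\preceq LI$ and $v\le1/L$, then $P=P_0^d$ is
diffusive with index $3300$.
\end{proposition}

\section{Discussion}
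\label{sec:discussion}

For convex targets and diffusive samplers, the convergence bound needed for an
honest error assessment can be obtained by simulation. What remains to be done
analytically is to check the shape of the target and a one-step property of the
sampler.

The results have several limitations. We have not optimized the constants, and
they are large for the Metropolis samplers, although for $r>1$ they affect only
the lower-order term of \eqref{eq:width}. Validity holds for every coupling, but
the cost depends on how quickly the coupling meets, and we do not claim that a
practical coupling always meets within a multiple of the mixing time. The
supremum in \eqref{eq:alpha} is over all events, so Theorem~\ref{thm:main} does
not show that monitoring the coordinates alone is enough. Finally,
Example~\ref{ex:hat} shows that no such guarantee extends to all unimodal
targets, let alone multimodal ones.

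\appendix

\section{Preliminaries: an isoperimetric lemma}
\label{app:prelim}

For an open $B\subseteq\X$ let $B^\epsilon$ be its open $\epsilon$-neighborhood,
and let
\[
\pi^+(B)=\liminf_{\epsilon\downarrow0}\epsilon^{-1}\pi(B^\epsilon\setminus B).
\]
We use two classical facts; see \citet{bobkov} and \citet{milman}. The first is
the coarea inequality: for Lipschitz $G:\X\to[0,1]$,
\begin{equation}
\label{eq:coarea}
\int_0^1\pi^+(\{G>t\})\,dt\le\int|\nabla G|\,d\pi .
\end{equation}
The second is Cheeger's inequality: if
$\pi^+(B)\ge c_0\min\{\pi(B),1-\pi(B)\}$ for all open $B$, then
$\var_\pi h\le4c_0^{-2}\|\nabla h\|_2^2$ for all bounded Lipschitz $h$.

We also use the needle decomposition of \citet[Theorems 1.4 and 1.5]{klartag}.
For smooth $p$, the condition $\pi\in\cC_r$ is his curvature-dimension condition
$CD(0,N)$, with $N=-r$ for finite $r$ and $N=\infty$ for $r=\infty$. Applied to
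the function $1_B-\pi(B)$, which has mean zero and never vanishes, his result
reads as follows.

\begin{lemma}[Klartag]
\label{lem:needle}
Let $\pi\in\cC_r$, with $\X$ bounded and $p$ smooth, and let $0<\pi(B)<1$. There
are a $1$-Lipschitz function $u$ and a representation $\pi=\int\pi_I\,\Lambda(dI)$
as a mixture of probability measures such that, for $\Lambda$-almost every $I$,
\begin{enumerate}
\item[(i)] $I$ is an open line segment along which $u$ increases at unit speed;
\item[(ii)] $\pi_I$ is carried by $I$ and has a smooth density $e^{-\Psi}$ in the
  coordinate $u$, where $\Psi''+(\Psi')^2/(1+r)\ge0$;
\item[(iii)] $\pi_I(B)=\pi(B)$.
\end{enumerate}
\end{lemma}

For $d=1$ this is trivial, with $u(x)=x$ and $I=\X$. The next lemma says that a
set with small boundary is itself spread out along some Lipschitz function,
however small its measure. This local statement, \eqref{eq:local}, drives
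Theorem~\ref{thm:main}. The global statement \eqref{eq:global} is a form of
Milman's theorem.

\begin{lemma}
\label{lem:spread}
Let $\pi\in\cC_r$, let $B\subseteq\X$ be open and put $b=\pi(B)$. There is a
$1$-Lipschitz $u$ such that every set $T=\{|u-t|<1\}$, $t\in\R$, satisfies
\begin{align}
(1-b)^k\,\pi(B\cap T)&\le2\pi^+(B),\label{eq:local}\\
\min\{b,1-b\}^k\,\pi(T)&\le2\pi^+(B).\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
We may assume $0<b<1$. Suppose first that $\X$ is bounded and $p$ is smooth, and
apply Lemma~\ref{lem:needle}. Choose $\epsilon_j\downarrow0$ along which the
lower limit defining $\pi^+(B)$ is attained, and put
$L_I=\liminf_j\epsilon_j^{-1}\pi_I(B^{\epsilon_j}\setminus B)$. By Fatou's lemma,
$\int L_I\,\Lambda(dI)\le\pi^+(B)$.

Fix a needle with $L_I<\infty$ and identify it with an interval. Let
$p_I=e^{-\Psi}$ and $F_I$ be its density and distribution function. The
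derivative of $(p_I\circ F_I^{-1})^{1/k}$ at the point $F_I(x)$ is
$-k^{-1}\Psi'(x)e^{\Psi(x)/(1+r)}$, which is nonincreasing in $x$ by (ii). Thus
$(p_I\circ F_I^{-1})^{1/k}$ is concave and positive on $(0,1)$, so
\begin{equation}
\label{eq:concave}
p_I(z)\ge\left(F_I(z)/F_I(x)\right)^kp_I(x)\qquad\text{for }z\le x .
\end{equation}

Let $C$ be the closure of $B\cap I$ in $I$, and call the components of
$I\setminus C$ gaps. Since $L_I<\infty$, we have $\pi_I(C\setminus B)=0$ and so
$\pi_I(C)=b$. If $z\in I$ is an endpoint of a gap, then the points of that gap
within $\epsilon$ of $z$ lie in $B^\epsilon\setminus B$. Hence $L_I\ge p_I(z)$.

Let $x\in I$, let $O$ be whichever of $C$ and $I\setminus C$ does not contain $x$,
and let $\theta=\pi_I(O)$. On at least one side of $x$ the set $O$ carries a
fraction at least $\theta$ of the mass. Reversing the needle if necessary, assume
$\pi_I(O\cap(-\infty,x))\ge\theta F_I(x)$. For any $0<\theta'<\theta$ there is
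then a point $y\in O$ with $y<x$ and $F_I(y)>\theta'F_I(x)$. Exactly one of $x$ and
$y$ lies in a gap, so $[y,x]$ contains an endpoint $z$ of a gap. By
\eqref{eq:concave}, $L_I\ge p_I(z)\ge(\theta')^kp_I(x)$. Letting
$\theta'\uparrow\theta$ gives
\[
(1-b)^kp_I\le L_I\ \text{ on }C,\qquad b^kp_I\le L_I\ \text{ on }I\setminus C .
\]
By (i), $T\cap I$ has length at most $2$. Integrating over $B\cap T\cap I$ or
$T\cap I$, and then over needles, gives \eqref{eq:local} and \eqref{eq:global}.

In general, exhaust $\X$ by bounded open convex sets $\X_j$ with closure in $\X$.
Mollifying the convex function that defines $\cC_r$ and normalizing gives
$\pi_j\in\cC_r$ on $\X_j$, with smooth densities $p_j$ such that
$\sup_{\X_j}|p_j/p-1|\to0$. Then $\|\pi_j-\pi\|\to0$ and
$\pi_j^+(B\cap\X_j)\le(1+o(1))\pi^+(B)$. Extend the corresponding functions $u_j$
to be $1$-Lipschitz on $\R^d$, and subtract constants so that $u_j(0)=0$. Along a
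subsequence they converge pointwise to a $1$-Lipschitz $u$. Since
$1_{\{|u-t|<1\}}\le\liminf_j1_{\{|u_j-t|<1\}}$, Fatou's lemma completes the proof.
\end{proof}

\section{Proofs}

\subsection{Proof of Lemmas~\ref{lem:power} and~\ref{lem:overlap}}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Let $s\ge2$ and let $\cE_s$ be the Dirichlet form of $P^s$. Since
$1-\lambda^s\le s(1-\lambda)$ on $[0,1]$, we have $\cE_s\le s\cE$. This gives (D1)
with $s\sigma^2$ in place of $\sigma^2$. For $f:\X\to[0,1]$, put
\[
\bar f=(I+s(I-P))^{-1}f=\frac1{1+s}\sum_{j\ge0}\Big(\frac s{1+s}\Big)^jP^jf,
\]
which takes values in $[0,1]$. For $\lambda\in[0,1]$ and $z=s(1-\lambda)$,
\[
\frac{z^2}{(1+z)^2}+\frac{z}{(1+z)^2}=\frac z{1+z}\le1-e^{-z}\le1-\lambda^s .
\]
The spectral theorem therefore gives
\begin{equation}
\label{eq:resolvent}
\|f-\bar f\|_2^2+s\,\cE(\bar f)\le\cE_s(f).
\end{equation}
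Let $h$ be supplied by (D2) for $\bar f$. Because $s\ge2$ and $\kappa\ge2$,
\begin{align*}
\|f-h\|_2^2+s\sigma^2\|\nabla h\|_2^2
&\le2\|f-\bar f\|_2^2+s\left(\|\bar f-h\|_2^2+\sigma^2\|\nabla h\|_2^2\right)\\
&\le\kappa\left(\|f-\bar f\|_2^2+s\,\cE(\bar f)\right)\le\kappa\,\cE_s(f).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Given $f:\X\to[0,1]$, define $V\ge0$ by
\[
V(x)^2=\epsilon^{-1}\int(f(y)-f(x))^2P(x,dy),
\]
so that $\|V\|_2^2=2\cE(f)/\epsilon$. If $|x-x'|\le\ell$, the measure
$P(x,\cdot)\wedge P(x',\cdot)$ has mass at least $\epsilon$. The triangle
inequality in $L^2$ of this measure gives $|f(x)-f(x')|\le V(x)+V(x')$. Hence
\[
M_t(x)=\sup\{(f-V)_+(x'):x'\in\X,\ |x'-x|<t\}\in[0,1]
\]
satisfies $|M_t(x)-f(x)|\le V(x)$ for $0<t\le\ell$.

Put $\ell_0=2\ell/\sqrt5$ and $h(x)=\ell_0^{-1}\int_0^{\ell_0}M_t(x)\,dt$. Then
$0\le h\le1$ and $|h-f|\le V$. If $|x'-x|=\theta$, then
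$M_t(x')\le M_{t+\theta}(x)$, so
\[
h(x')-h(x)\le\frac1{\ell_0}\left(\int_{\ell_0}^{\ell_0+\theta}M_t(x)\,dt
-\int_0^\theta M_t(x)\,dt\right).
\]
The right side is always at most $\theta/\ell_0$, so $h$ is Lipschitz. When
$\theta\le\ell-\ell_0$ it is at most $2\theta V(x)/\ell_0$. Thus
$|\nabla h|^2\le5V^2/\ell^2$ wherever $h$ is differentiable, and (D2) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

By Lemma~\ref{lem:power} we may replace $P$ by $P^s$ and take $s=1$. Rescaling
$\R^d$, we may also take $\sigma=1$. Write $\alpha=\alpha_1(\mu)$ and
$\varepsilon=\kappa\alpha$, so that $\alpha\le\varepsilon/2$. Let $X_0\sim\mu$.
Integrating \eqref{eq:alpha} over level sets shows that
\begin{equation}
\label{eq:rect}
\left|E[f_1(X_0)f_2(X_1)]-\mu(f_1)\mu(f_2)\right|\le\alpha
\qquad\text{for }0\le f_1,f_2\le1 .
\end{equation}
Splitting into positive and negative parts gives the bound $4\alpha$ when
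$|f_1|,|f_2|\le1$.

The proof has four steps. Reversibility forces $\mu$ to be nearly the restriction
of $\pi$ to an almost invariant set. Near independence forces every Lipschitz
function to be concentrated on this set. Almost invariance means that the set is
close to one with small boundary. By Lemma~\ref{lem:spread}, the last two
properties are compatible only if the set has nearly full measure.

\medskip\noindent\emph{Step 1: the density is nearly two-valued.}
Let $\rho=d\mu/d\pi$ and let $c\in(0,\infty)$ be a median of $\rho$ under $\mu$.
Define
\[
\psi=\min\{1,\rho/c\},\qquad\chi=\min\{1,c/\rho\},\qquad
a_1=\mu(1-\chi),\qquad a_2=\mu(1-\psi).
\]
Then $\rho\chi=c\psi$, $(1-\chi)(1-\psi)=0$ and $a_1,a_2\le1/2$.

The sets $H=\{\rho\ge c\}$ and $L=\{\rho\le c\}$ each have $\mu$-measure at least
$1/2$. For $x\in H$ and $y\in L$ we have $\rho(x)\chi(x)\psi(y)=\rho(y)$. Since
$\pi(dx)P(x,dy)$ is symmetric,
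\[
\Pr(X_0\in L,\,X_1\in H)=E\left[(\chi1_H)(X_0)\,(\psi1_L)(X_1)\right].
\]
Applying \eqref{eq:rect} to both sides gives
\[
\mu(H)\mu(L)-(\mu(H)-a_1)(\mu(L)-a_2)\le2\alpha .
\]
The left side is at least $a_1\mu(L)$ and at least $a_2\mu(H)$. Therefore
\begin{equation}
\label{eq:a}
a_1,\,a_2\le4\alpha\le2\varepsilon .
\end{equation}

Let $m=c\pi$, and let $\|\cdot\|_m$ be the norm of $L^2(m)$. From
$\rho\chi=c\psi$ we obtain
\begin{equation}
\label{eq:psi}
m(\psi)=1-a_1,\qquad\|\psi\|_m^2=1-a_1-a_2,\qquad m(\psi(1-\psi))=a_2 .
\end{equation}
Also $c\langle\psi,P\psi\rangle=E[\chi(X_0)\psi(X_1)]\ge(1-a_1)(1-a_2)-\alpha$, and
hence $c\,\cE(\psi)\le\alpha$. By (D2) there is a Lipschitz $h:\X\to[0,1]$ for
which $e_1=\|\psi-h\|_m$ and $e_2=\|\nabla h\|_m$ satisfy
\begin{equation}
\label{eq:h}
e_1^2+e_2^2\le\varepsilon .
\end{equation}

\medskip\noindent\emph{Step 2: Lipschitz functions concentrate.}
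We claim that for every $1$-Lipschitz $u$ there is a $t\in\R$ such that, with
$T=\{|u-t|<1\}$,
\begin{equation}
\label{eq:conc}
1\le3\tau+16\varepsilon,\qquad\text{where }\tau=\int_T\psi^2\,dm .
\end{equation}
Let $w=\max\{-1,\min\{1,u-t\}\}$. By continuity we can choose $t$ so that
$\mu(\chi w)=0$. Put $f=\psi w$. Then
\[
c\langle f,Pf\rangle=E[(\chi w)(X_0)(\psi w)(X_1)]\le4\alpha .
\]
Since $|w|=1$ off $T$, \eqref{eq:a} and \eqref{eq:psi} give
$\|f\|_m^2\ge1-8\alpha-\tau$. Thus
\[
c\,\cE(f)\ge1-12\alpha-\tau .
\]
On the other hand, $\cE^{1/2}$ is a seminorm, and it is bounded by $\|\cdot\|_2$
because the spectrum of $P$ is nonnegative. We also have $|\nabla w|\le1_T$ almost
everywhere. Applying (D1) to $hw$ gives
\[
(c\,\cE(f))^{1/2}\le\|(\psi-h)w\|_m+\|\nabla(hw)\|_m
\le e_1+e_2+\|h1_T\|_m\le2e_1+e_2+\sqrt\tau .
\]
By \eqref{eq:h}, $(2e_1+e_2)^2\le5\varepsilon$, so
$c\,\cE(f)\le10\varepsilon+2\tau$. The two bounds on $c\,\cE(f)$, together with
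$12\alpha\le6\varepsilon$, prove \eqref{eq:conc}.

\medskip\noindent\emph{Step 3: a nearby set has small boundary.}
Let $A=\{\psi>1/2\}$. Then $(\psi-1_A)^2\le\psi(1-\psi)\le1/4$. Also
$y\mapsto y(1-y)$ is $1$-Lipschitz on $[0,1]$. So
\eqref{eq:a}--\eqref{eq:h} give
\[
\|h-1_A\|_m\le(1+\sqrt2)\sqrt\varepsilon,\qquad
\|h(1-h)\|_m\le e_1+\sqrt{\varepsilon/2}.
\]
We pass from quadratic to linear estimates by the device of \citet{modica}. Put
$G=3h^2-2h^3$. Then $0\le G\le1$, $|G-1_A|\le3(h-1_A)^2$ and
$|\nabla G|=6h(1-h)|\nabla h|$. It follows that
\begin{align*}
\int|G-1_A|\,dm&\le3(1+\sqrt2)^2\varepsilon\le17.5\,\varepsilon,\\
\int|\nabla G|\,dm&\le6e_1e_2+6e_2\sqrt{\varepsilon/2}
\le(3+3\sqrt2)\varepsilon\le7.25\,\varepsilon .
\end{align*}
The first integral equals $\int_0^1m(A\,\triangle\,\{G>t\})\,dt$. By
\eqref{eq:coarea}, some level set $B=\{G>t\}$ therefore satisfies
\begin{equation}
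\label{eq:B}
3\,m(A\,\triangle\,B)+6c\,\pi^+(B)\le96\,\varepsilon .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Let $b=\pi(B)$. Take $u$ from Lemma~\ref{lem:spread} for the set $B$, and then
take $T$ from Step 2. Since $\psi^2\le1_A+\psi(1-\psi)$, we have
$\tau\le m(B\cap T)+m(A\setminus B)+2\varepsilon$. Insert this in
\eqref{eq:conc}, multiply by $(1-b)^k\le1$ and use \eqref{eq:local} to obtain
\begin{equation}
\label{eq:b}
(1-b)^k\le6c\,\pi^+(B)+3\,m(A\setminus B)+22\,\varepsilon .
\end{equation}

If $c<1$, then
$\|\mu-\pi\|=\int(\rho-1)_+\,d\pi\le\int(\rho-c)_+\,d\pi=a_1\le2\varepsilon$, and
the theorem follows. Suppose $c\ge1$ and let $b_0=\pi(\psi)$. Then
$\min\{\rho,1\}\ge\psi$, so $\|\mu-\pi\|\le1-b_0$. Convexity and the inequality
$kb_0(1-b_0)^{k-1}\le1$ give
\[
(1-b_0)^k-(1-b)^k\le\frac{(b-b_0)_+}{b_0}=\frac{(m(B)-m(\psi))_+}{m(\psi)}
\le2\,m(B\setminus A)+8\varepsilon .
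\]
In the last step we used $m(\psi)\ge1/2$ and $1_A-\psi\le2\psi(1-\psi)$. Combining
this with \eqref{eq:b} and \eqref{eq:B},
\[
\|\mu-\pi\|^k\le6c\,\pi^+(B)+3\,m(A\,\triangle\,B)+30\,\varepsilon
\le126\,\varepsilon .
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:gap}}
\label{app:gap}

Since $\cE_s\le s\cE$, we have $\gap(P)\ge\gap(P^s)/s$. So we may again take
$s=\sigma=1$, now with $\varepsilon=\kappa\alpha_1(\mu)\le1/2000$. Let $B$ be any
open set. Take $u$ from Lemma~\ref{lem:spread} and $T$ from \eqref{eq:conc}. Since
$c\psi^2\le\rho$, we have $\tau\le\mu(T)$. By Theorem~\ref{thm:main},
\[
\pi(T)\ge\mu(T)-130\varepsilon\ge\frac{1-16\varepsilon}{3}-130\varepsilon>\frac14 .
\]
Now \eqref{eq:global} gives $\pi^+(B)\ge\frac18\min\{\pi(B),1-\pi(B)\}$. By
Cheeger's inequality, $\var_\pi h\le256\|\nabla h\|_2^2$ for all bounded Lipschitz
$h$. For $f:\X\to[0,1]$ and $h$ as in (D2), it follows that
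\[
\var_\pi f\le\left(\|f-h\|_2+16\|\nabla h\|_2\right)^2\le257\,\kappa\,\cE(f).
\]
By scaling and approximation this holds for all $f\in L^2(\pi)$.\qed

\subsection{Proof of Theorem~\ref{thm:band} and Corollary~\ref{cor:single}}
\label{app:quantile}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We have $\Pr(J>j)\le n\phi_{2^j}\to0$, so $J$ is finite. Let
$\eta_j=n^{-1}\log(2j(j+1)/\delta)$. If $\phi_{2^j}>\eta_j$, then all trials at
stage $j$ succeed with probability at most $e^{-n\eta_j}=\delta/(2j(j+1))$.
Summing over $j$ gives $\Pr(\phi_S>\eta)\le\delta/2$. By \eqref{eq:trial},
$\Pr(\Omega_0)\ge1-\delta/2$. Since $\mu_S\ll\pi$, Theorem~\ref{thm:main} bounds
$\|\mu_S-\pi\|$ on $\Omega_0$.

Given the trials, the $n$ terminal values of $g$ are independent, with the
distribution function $F^*$ of $g$ under $\mu_S$. By \citet{massart}, their
empirical distribution function $F_n$ satisfies
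$\Pr(\sup|F_n-F^*|>\epsilon)\le2e^{-2n\epsilon^2}$ for all $\epsilon>0$. Since
$\sup|F^*-F|\le\|\mu_S-\pi\|$, we have $\sup|F_n-F|\le\epsilon_n$ with probability
at least $1-\delta$. On that event $F_n(\xi_q)\ge q-\epsilon_n$ and
$F(\hat\xi_{n,q+\epsilon_n})\ge q$ for all $q$, which gives the band.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
The bound on the gap is Theorem~\ref{thm:gap}. Let $F_N$ be the empirical
distribution function of the $N$ retained values. If the interval misses $\xi_q$,
then either $F_N(\xi_q)\le F(\xi_q)-\epsilon$ or
$F_N(\xi_q-)\ge F(\xi_q-)+\epsilon$. For a stationary reversible chain with
nonnegative spectrum and gap $\gamma$, the average of $N$ values of a
$[0,1]$-valued function deviates from its mean by at least $\epsilon$ in a given
direction with probability at most $\exp\{-2N\epsilon^2\gamma/(2-\gamma)\}$
\citep{leon,fan}. This is at most $e^{-N\gamma\epsilon^2}$. Starting from $\mu_S$
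instead of $\pi$ changes the probability of any event by at most
$\|\mu_S-\pi\|\le130\kappa\eta$.
\end{proof}

\subsection{Proofs for the examples of Section~\ref{sec:examples}}
\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:rwm}]
Let $\varphi$ be the $\mathrm N(0,vI)$ density. Accepted moves contribute the
density $\min\{p(x),p(y)\}\varphi(y-x)$ to $\pi(dx)P(x,dy)$. This kernel is
positive semidefinite, because
$\min\{p(x),p(y)\}=\int_0^\infty1_{\{p(x)>t\}}1_{\{p(y)>t\}}\,dt$ and $\varphi$ has
a positive Fourier transform. Rejections add a nonnegative multiplication
operator, so the spectrum of $P$ is nonnegative.

For $0\le t\le1$ we have $\min\{p(x),p(x+z)\}\le p(x+tz)$. Write $f(x+z)-f(x)$ as
an integral along the segment and apply Jensen's inequality to get
\[
\cE(f)\le\frac12\int_0^1\!\iint p(x+tz)\,(z\cdot\nabla f(x+tz))^2\varphi(z)\,dx\,dz\,dt
=\frac v2\|\nabla f\|_2^2 .
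\]
This is (D1). If $p(x)\ge p(x')$, then $P(x,\cdot)\wedge P(x',\cdot)$ has mass at
least
\[
\int\min\{\varphi(y-x),\varphi(y-x')\}\min\{1,p(y)/p(x)\}\,dy
\ge a-\frac{|x-x'|}{\sqrt{2\pi v}} ,
\]
where the last term bounds the total variation distance between the two
proposals. Apply Lemma~\ref{lem:overlap} with $\epsilon=a/3$ and
$\ell=\frac23a\sqrt{2\pi v}$. Then $5\sigma^2/\ell^2\le a^{-2}$, so (D2) holds with
$\kappa=12/a^3$.

Finally, suppose $-\nabla^2\log p\preceq LI$. On the half-space
$\{z:z\cdot\nabla\log p(x)\ge0\}$ we have $p(x+z)/p(x)\ge e^{-L|z|^2/2}$.
Integrating against $\varphi$ gives the stated value of $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:da}]
After a linear change of the variable $x$, assume $M^{\mathsf T}M=I$. Let $(X,Z)$
have density \eqref{eq:da}, and let $K$ be either of the two conditional kernels.
Each conditional density is a standard Gaussian density times a log-concave
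function. So the inequality of \citet{brascamp} gives
$\var_Kf\le K|\nabla f|^2$ for Lipschitz $f$, where $\var_Kf=K(f^2)-(Kf)^2$. In
particular, both conditional covariance matrices are at most $I$.

For bounded $f$, differentiation shows that $\nabla Kf$ equals
$M^{\mathsf T}\cov(Z,f(Z)\mid X=x)$ for one kernel and $M\cov(X,f(X)\mid Z=z)$ for
the other. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:K}
|\nabla Kf|^2\le\var_Kf\le K|\nabla f|^2,
\end{equation}
where the first inequality needs only boundedness of $f$.

The kernel $P$ is reversible, and $\langle f,Pf\rangle=E[E(f(X)\mid Z)^2]\ge0$.
Since $\cE(f)=E\var(f(X)\mid Z)$, the second inequality in \eqref{eq:K} gives (D1)
with $\sigma=1$. For $f:\X\to[0,1]$ take $h=Pf$. By the first inequality, $h$ is
Lipschitz and
\[
\|\nabla h\|_2^2\le E\var\big(E[f(X)\mid Z]\mid X\big)=\langle f,(P-P^2)f\rangle .
\]
Adding $\|f-h\|_2^2=\langle f,(I-P)^2f\rangle$ gives
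\begin{equation}
\label{eq:daD2}
\|f-h\|_2^2+\|\nabla h\|_2^2\le\cE(f),
\end{equation}
which implies (D2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lag}]
We use a discrete form of the local Poincar\'e inequalities
\citep[Section 4.7]{bakry}. Write $P^t=K_1\cdots K_{2t}$ as a product of
conditional kernels. For bounded $f$, let $f_i=K_{i+1}\cdots K_{2t}f$. Then
\[
\var_{P^t}f=\sum_{i=1}^{2t}K_1\cdots K_{i-1}\var_{K_i}f_i .
\]
By repeated use of \eqref{eq:K}, each summand is at least $|\nabla P^tf|^2$ and, if
$f$ is Lipschitz, at most $P^t|\nabla f|^2$. Hence
\[
2t\,|\nabla P^tf|^2\le\var_{P^t}f\le2t\,P^t|\nabla f|^2 .
\]

Let $\mu=P^t(x,\cdot)$, $D=\|\mu P^t-\mu\|$ and $s=jt$ for an integer $j\ge1$. For
any set $B$, the lower bound gives $|\nabla P^s1_B|^2\le1/(8s)$. The upper bound
then gives $\var_\mu(P^s1_B)\le1/(4j)$. Since $\|\mu P^s-\mu\|\le jD$,
\[
\alpha_s(\mu)\le\sup_{A,B}|\cov_\mu(1_A,P^s1_B)|+\|\mu P^s-\mu\|
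\le\frac1{4\sqrt j}+jD .
\]
Take $j=\lceil D^{-2/3}\rceil$, or let $j\to\infty$ if $D=0$.
Theorem~\ref{thm:main} with $\kappa=2$ gives
$\|\mu-\pi\|\le260\cdot\frac94D^{1/3}\le600D^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mwg}]
Let $\cE^{(i)}$ be the Dirichlet form of the update of coordinate $i$, so that
$P_0$ has form $\cE_0=d^{-1}\sum_i\cE^{(i)}$. On each coordinate line,
Proposition~\ref{prop:rwm} applies with $a=2^{-3/2}$, $\sigma^2=v/2$ and index
$272$. Thus $P_0$ has nonnegative spectrum, and the form $\cE$ of $P=P_0^d$
satisfies $\cE(f)\le d\,\cE_0(f)\le\frac v2\|\nabla f\|_2^2$. This is (D1).

Let $X\sim\pi$ and $Z\mid X\sim\mathrm N(X,vI)$. The negative log density of $X$
given $Z$ has Hessian between $v^{-1}I$ and $2v^{-1}I$. \citet{ascolani} show that
when such a Hessian lies between $\lambda I$ and $\lambda'I$, the random scan Gibbs
sampler has spectral gap at least $\lambda/(\lambda'd)$. Therefore, for
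$f:\R^d\to[0,1]$,
\[
E\var(f(X)\mid Z)\le2\sum_iE\var(f(X)\mid Z_i,X_{-i}).
\]
Fix $X_{-i}$, and let $h_i$ be supplied by (D2) on that line. With norms taken
under the conditional law on the line, the Brascamp--Lieb inequality gives
\[
E[\var(f(X)\mid Z_i,X_{-i})\mid X_{-i}]
\le\left(\|f-h_i\|_2+\sqrt v\,\|h_i'\|_2\right)^2
\le3\left(\|f-h_i\|_2^2+\tfrac v2\|h_i'\|_2^2\right).
\]
The right side is at most $3\cdot272$ times the Dirichlet form on that line. Hence
$E\var(f(X)\mid Z)\le1632\,d\,\cE_0(f)$.

Now let $\bar f$ be as in \eqref{eq:resolvent} for the kernel $P_0$ and $s=d$; that
inequality uses only nonnegativity of the spectrum and holds for all $s\ge1$. By
\eqref{eq:daD2}, rescaled, there is a Lipschitz $h:\R^d\to[0,1]$ with
$\|\bar f-h\|_2^2+v\|\nabla h\|_2^2\le E\var(\bar f(X)\mid Z)$. Thus
\[
\|f-h\|_2^2+\tfrac v2\|\nabla h\|_2^2
\le2\|f-\bar f\|_2^2+3264\,d\,\cE_0(\bar f)\le3264\,\cE(f).\qedhere
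\]
\end{proof}

\end{document}
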